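# Compact hyperbolic Coxeter n-polytopes with n+3 facets: a proof without computer search

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**Known results.** Compact hyperbolic Coxeter n-polytopes with n+1 facets were classified by Lannér [La], and those with n+2 facets by Kaplinskaja [Ka] and Esselmann [E2]. For n+3 facets, Esselmann [E1] proved that n ≤ 8 and that Bugaenko's polytope [Bu] is the only one with n = 8. Tumarkin [T] completed the classification for n ≥ 4.

As far as I know, his is the only proof, and it is the one cited in current work [Mc]. It imports Esselmann's theorem, several tables from [E1], and the theorem of [FT] that such a polytope has two disjoint facets. It then treats twenty Gale diagrams, with computer searches that in one case run over labels up to 101.

**What is new.** The theorem is Tumarkin's; the proof is new. It covers all n ≥ 4, uses no computer search, and uses no result of [T], [E1], [E2], [FT] or [Ka]. Three observations replace the searches.

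1. In a singular diagram of even order, the weighted sum of perfect matchings is divisible by 2 (Lemma 2). This removes the need to bound the labels.
2. One lemma describes how two disjoint Lannér diagrams can be joined (Lemma 5). It settles most Gale diagrams at once.
3. For a product of a simplex and a quadrilateral, realizability means that four plane angles add up to 360° (§4.2).

Some case analysis remains, and it is all written out. Each decimal is the rounded value of a short explicit formula. Local determinants are due to Vinberg [V1], and organizing by Gale diagrams is Esselmann's method. Lemmas 3 and 4 reprove lists that appear in [E1] and [T]. Reducing an even form to a Pfaffian modulo 2 is classical. Family I goes back to [Sch] and [Ka].

**Notation.** We write u–v for an edge of label 3, u –m– v for label m, and u⋯v for a dotted edge. A path is written [m₁,…,m_r] and a cycle (m₁,…,m_r). The diagrams [5,3¹¹] and [5,3,3¹¹] are [5,3] and [5,3,3] with the last node duplicated. We put τ = (1+√5)/2.

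**Theorem.** *For n ≥ 4, the compact Coxeter polytopes in ℍⁿ with n+3 facets are exactly those with the following diagrams. There are 40, 16, 3 and 1 of them in dimensions 4, 5, 6 and 8.*

**I** (29 with n = 4, 15 with n = 5). Start from one of these diagrams A+x+z.

- (T1) A is a₁ –5– a₂–a₃. We have x –m– a₃ with m ∈ {4,5}, and either z–a₁ or z–a₂. If m = 4 and z–a₁, an edge x–z may be added.
- (T2) A is a₁ –5– a₂–a₃–a₄. We have z–a₄, and either x–a₄ or x–a₃.
- (T3) The path x –5– a₁–a₂–a₃–a₄ –5– z.

Add nodes y, c with x⋯y⋯c⋯z. Join y to A+z and c to A+x, each either not at all or as in Table 1.

**II** (8 with n = 4, 2 with n = 6, 1 with n = 8). Let S(M,l) denote either of two diagrams A+x+z. In the first, A is an edge of label M, and x, z are joined to the same end. In the second, A is an edge of label M/2, and x, z are joined to both ends. Edges at z have label 3 and edges at x have label l. Let H be (T2) with x–a₄. Glue two diagrams at z, and join their nodes x by a dotted edge. The allowed pairs are:

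- two diagrams, each of type S(10,3) or H;
- two diagrams of type S(8,4);
- a diagram S(8,3) and the path [4,8,4] with ends x, z.

**III** (n = 5, 6). The path [4,5,3,4,3,5,4] with its ends joined by a dotted edge. The path [5,3,3,3,3,5] with new nodes x⋯y joined by label 4 to its second and sixth nodes respectively.

**IV** (3 with n = 4). Take a triangle u–t –5– t′–u and nodes a⋯a′, b⋯b′, with a –4– u and t–b–a′. Either b′ has no further edge, or t–b′–a′, or t′–b′–a′.

**Table 1.** Joining edges have label 3 unless stated. The number d is defined in §2.

| L | a new node may be joined to | d |
|---|---|---|
| [3,5,3] | either end, or both | (3τ−1)/2 ≈ 1.927 |
| [5,3¹¹] | either duplicated node | 2τ |
| [5,3,4] | the last node | τ |
| (4,3,3,3), (5,3,3,3) | either node off the edge of label 4 or 5 | 1.914, 7.972 |
| [5,3,3,3] | the last node, with label 3 or 4 | 2τ |
| (4,3,3,3,3) | the node opposite the edge of label 4 | 2+2√2 |

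## 2. Tools

Let Σ be the diagram of such a polytope. Identify its nodes with the outer normals in ℝ^{n,1}, scaled so that (u,u) = 2. Any n+2 nodes are linearly dependent. The *weight* of a pair is w_{uv} = −(u,v). Label m has weight w_m = 2cos(π/m), so labels 2, 3, 4, 5 have weights 0, 1, √2, τ. An edge is *simple* if m = 3 and *heavy* if m ≥ 4.

We use four classical facts.

- [V2] The polytope is simple. Facets have a common point exactly when their diagram is elliptic, that is, positive definite. The minimal non-elliptic subdiagrams are Lannér diagrams. These are connected and Lorentzian, so two disjoint ones are joined by an edge.
- [La] The Lannér diagrams are the dotted edge; the triples with labels satisfying 1/p+1/q+1/r < 1; the diagrams in Table 1; and [5,3,5], [5,3,3,4], [5,3,3,5], [5,3,3¹¹] and (m,3,m′,3) with m, m′ ∈ {4,5}.
- [Gr, §6.3] The facets split into 2k+1 ≥ 3 nonempty, cyclically ordered *classes*. The minimal sets of facets with no common point are the unions of k consecutive classes. We call these unions *blocks*; they are the Lannér subdiagrams of Σ.
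- [Co] Coxeter's list of elliptic diagrams.

Together these give the following rule, which we often use without comment.

> **(E)** A set containing no block is elliptic. So each of its components is a tree with at most one heavy edge or one branch node (of degree 3), and not both. In such a set an edge of label 5 has at most one neighbour, while H₄ = [5,3,3], F₄ = [3,4,3] and edges of label ≥ 6 have none.

### Local determinants

If S−u is elliptic, put d(S,u) = −det S / det(S−u). This is minus the square of the component of u orthogonal to S−u.

For a Lannér diagram L, let v_L be the projection of v to its span. Put p_L(u,v) = −(u_L,v_L) and p_L(v) = p_L(v,v). In terms of the weights joining u and v to L, this form has matrix −G_L⁻¹, where G_L is the Gram matrix. Its entries are positive, because the dual basis gives the vertices of a compact simplex. If v is joined only to u ∈ L, with weight w, then p_L(v) = w²/d(L,u).

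**Lemma 1.** *Let S be disjoint from a block L, with S−u elliptic and not joined to L. Then d(S,u) ≤ p_L(u), with equality exactly when S∪L is dependent. For a single joining edge uu′ of weight w, this reads d(S,u)·d(L,u′) ≤ w².*

*Proof.* The component of u orthogonal to (S−u)∪L has square p_L(u) − d(S,u). It lies in the positive definite space L^⊥. ∎

Suppose L has order 3, with labels i, j at u and opposite label m. Then d(L,u) equals

$$d(i,j;m)=\frac{2(w_i^2+w_j^2+w_iw_jw_m)}{4-w_m^2}-2 .$$

This increases in each label, and d(i,i;m) = d(i,2;2m). With that identity, Table 2 contains every positive value below 9 for i, j ≤ 5.

**Table 2.**

| i,j | m | d(i,j;m) |
|---|---|---|
| 3,2 | 7–14 | 0.656, √2, 2.274, 2τ, 4.299, 5.464, 6.730, 8.098 |
| 4,2 | 5–10 | 0.894, 2, 3.312, 2+2√2, 6.549, 8.472 |
| 4,3 | 3–6 | 0.943, 3, 5.653, 8.899 |
| 5,2 | 4–8 | 1/τ, 1.789, 2τ, 4.953, 6.939 |
| 5,3 | 3–5 | 1.491, 3.906, 7.025 |
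| 5,4 | 2–4 | 1/(2τ), 2.604, 5.854 |

Write δ_M = d(3,2;M) = 2r_M/(1−r_M), where r_M = 2cos(2π/M) − 1 and M ≥ 7. Thus r₇ ≈ 0.247, r₈ = √2−1 and r₁₀ = 1/τ. For larger diagrams one uses det[5,3] = 2τ⁻² and det H₄ = τ⁻⁴.

### Parity

Fix an extension ν of the 2-adic valuation to the algebraic numbers, with ν(2) = 1. Let Hf(S) be the sum, over all perfect matchings of S, of the products of the weights.

**Lemma 2.** *If S is dependent, has even order and has no dotted edge, then ν(Hf S) ≥ 1.*

*Proof.* Modulo 2, G_S equals a skew-symmetric matrix K, and Pf K ≡ Hf S. Scale an algebraic kernel vector c of G_S so that the least valuation of its entries is 0. The matrix K′ of signed sub-Pfaffians satisfies K′K = (Pf K)·I. Hence (Pf K)c ≡ 0 modulo 2. ∎

For θ ∈ πℚ∩(0,π/2), the number 2cos θ is a unit times 1+e^{2iθ}. Its valuation is therefore 0 unless θ/π is dyadic. It is ½ for θ = π/4 and at most ¼ otherwise. For m ≥ 7 we get

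> **(N)** ν(w_m+ξ) < ½ if ξ ∈ {1,τ} or ν(ξ) ≥ ½. Also ν(w_m+τ²) ≤ ½.

Indeed, w_m + 2cos α = 2cos((α+π/m)/2)·2cos((α−π/m)/2). For α = π/3, π/5, 2π/5, at most one of the two angles is dyadic, and it can be π/4 only when α = 2π/5. Finally, τ² = 2+2cos(2π/5).

## 3. Three local lemmas

Let L be a block of order ≥ 3. A node v ∉ L is *free* for L if L−u+v is elliptic for all u ∈ L. A node of L is *light* if no connected proper subset of L contains both it and a heavy edge. In order 3, this means that it lies on no heavy edge. Then L = [3,M] or (3,3,M/2), and d = δ_M at that node.

**Lemma 3.** *A free node joined to two nodes of L is joined to the two ends of [4,5], [5,5] or [3,5,3]. For |L| ≥ 4, the free attachments are exactly those of Table 1.*

*Proof.* A cycle through v must contain all of L. So if v has two neighbours, L is a path and they are its ends. By (E), v cannot be joined to:

- an edge of label ≥ 6, an H₄ or an F₄;
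- when |L| ≥ 4, an edge of label 5, or a node lying on a heavy edge and on another edge.

Joining v to the last node of [5,3,3,4] would create an F₄ with a neighbour. What remains is Table 1, where the labels and freeness are read from Coxeter's list. ∎

Call the nodes in Table 1 *open*. The only light open node is that of [5,3,3,3], where d = δ₁₀. Moreover:

> **(F)** If |L| = 4 and L has a label 5, a free node joined to L spans H₄ or F₄ with three nodes of L.

A *twin* is a diagram A+x+z in which A+x and A+z are Lannér and every A−a+x+z (a ∈ A) is elliptic.

**Lemma 4.** *Up to exchanging x and z, the twins with |A| ≥ 3 are (T1)–(T3).*

*Proof.* Suppose A is disconnected. Both x and z are joined to each component, and every cycle must contain A. So the twin is a cycle, and A+x, A+z are paths. Each has an edge of label 5, which with its two neighbours is non-elliptic. Hence both paths are [3,5,3]. Their middle edges then span a non-elliptic set missing a node of A, a contradiction. So A is connected.

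*A = [5,3].* At most one of x, z is joined to {a₁,a₂}. So, say, x is joined in A only to a₃, with label 4 or 5. Then z is not joined to a₃. The sets A−a+x+z allow an edge xz only as in (T1).

*A = H₄.* Each of x, z is joined to a₃ or a₄. Ellipticity of A−a₁+x+z gives (T2).

*A has no label 5.* If A+x and A+z were both cycles, then x, z and the ends of A would contain a cycle. So, say, z is a leaf z –5– a, and x is joined to neither z nor a. If A+x were a cycle, a would be the middle node of A = [3,3], and some A−a′+x+z would be connected with two heavy edges. So x is also attached by label 5, at a different node. Then A is A₄ or D₄, and D₄ gives two heavy edges in the same way. This leaves (T3). ∎

**Lemma 5.** *Let L₁, L₂ be disjoint blocks of order ≥ 3. Suppose there are sets A_i ⊂ L_i, each with at least two nodes and joined to the other block, such that every further block in L₁∪L₂ contains A₁∪A₂. Up to exchanging L₁ and L₂, one of the following holds.*

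- (a) *Both have order 3, and one edge joins them.*
- (b) *Both have order 3, and a light node of L₂ is joined to both ends of L₁ = [4,5] or [5,5].*
- (c) *L_i = (3,3,m_i) with m_i ≤ 5, and two disjoint simple edges join the heavy edges.*
- (d) *L₁ is a path u,t,v of type [4,5] or [5,5], in either direction. L₂ is u′ –m– s′–v′–u′ with m ≤ 5. The joining edges are u–u′ and v–v′.*
- (e) *L₁ = [4,5], L₂ = [4,3,5], and the union is [4,5,3,4,3,5].*
- (f) *L₁ = [4,5], and its middle node is joined simply to the last node of L₂ = [5,3,3,3].*
- (g) *As in (f), with both ends of L₁ in place of its middle node.*

*There is a further block Q in (c)–(g), and none in (b). When Q exists, L₁∪L₂ is dependent exactly in (e) and (f).*

*Proof.* Each node of one block is free for the other. Every non-elliptic subset of L₁∪L₂ containing neither block contains A₁∪A₂. In particular:

> (†) If L₁ is [4,5] or [5,5], and v ∈ L₂ is joined to its middle node or to both ends, then v is light.

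Otherwise each edge of L₁ would extend into L₂ to such a subset, forcing |A₁| ≤ 1.

*Two disjoint joining edges v₁u₁, v₂u₂, with u_i ∈ L₂ and |L₂| ≥ 4.* Then |L₂| = 4. If L₂ has a label 5, then by (F) every edge of L₁ at v₁ or v₂ equals A₁. This contradicts the connectedness of L₁.

So L₂ is the cycle u₁–q₁ –4– q₂–u₂–u₁. Some v_i, say v₁, lies in a connected proper subset S ⊂ L₁ with a heavy edge. Both S∪L₂−q₂ and S∪L₂−u₂ are non-elliptic, so A₂ = {u₁,q₁}. Hence v₂ must be light, and L₁ is a triangle. But then the cycle v₁v₂u₂u₁ misses q₁, a contradiction.

*Two disjoint joining edges uu′, vv′, with both orders 3.* All labels in L₁ and L₂ are at most 5.

Suppose uv and u′v′ are edges. Then Q is this 4-cycle. Let x ∈ L₁ and c ∈ L₂ be the other nodes. If xu is heavy, then uu′ is simple and u′ is light, so cv′ is heavy. Likewise vv′ is then simple and v is light, so Q has no heavy edge, which is absurd. Thus x and c are light, giving (c).

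Otherwise, say, L₁ is a path u,t,v of heavy edges, and u′s′ is a heavy edge of L₂. Then Q = {t,u,u′,s′}, so v′ is light, giving (d). In both cases another joining edge would close a forbidden cycle.

*One node v ∈ L₂ is joined to two nodes of L₁.* If L₁ = [3,5,3], take an edge of L₂ at v together with L₁ minus either end. Both sets are non-elliptic. So A₁ is the middle edge, which is not joined to L₂, a contradiction.

Thus L₁ = [m,5], and v is light by (†). This gives (b), or L₂ = [5,3,3,3]. In the latter case m = 4, since for m = 5 both edges of L₁ would extend to a [5,3,3,3]. This is (g).

*A single edge uu′, with u′ ∈ L₂ and |L₂| ≥ 4.* Lemma 1 and Table 1 give d(L₁,u) ≤ 1/τ. So this value is d(5,2;4), d(5,5;2) or d(5,4;2), and the edge is simple. The first value forces (e). For the other two, (†) gives L₂ = [5,3,3,3], and Lemma 1 then forces (f). Equality holds in both cases.

*Independence in the other cases.*

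- In (g), p_{L₁}(v) ≈ 6.44 ≠ 2τ.
- In (d), Hf = w_{tu}w_m + w_{tv}, with all three weights in {√2,τ}. Its valuation is at most ½.
- In (c), split the Gram matrix by the symmetry exchanging the joining edges. The odd part is positive definite. The even part has determinant proportional to (w_{m₁}−1)(w_{m₂}−1) − 1 ≠ 0.
- In (a), Q is a path t,u,u′,t′, and Hf is w_{uu′} times the weights of the edges opposite u and u′. If Q = [3,5,3], then u and u′ are light leaves. Both opposite labels are then at least 7, and ν(Hf) ≤ ½. If Q = [5,3,m], neither u nor u′ lies on a second heavy edge, so both opposite edges are present. Dependence would force both to have label 4. Then both values of d lie in {1/τ, 3, 3.906}, and their product is not 1. ∎

## 4. Three classes

Here Σ consists of three disjoint blocks.

### 4.1 At most one block has order ≥ 3

Otherwise two blocks are as in Lemma 5(a) or (b). Name them so that the only node u′ of L₂ joined to L₁ is light. Some node a of the third block is joined to L₂.

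Suppose u′ is joined to an edge of label 5 in L₁, as always happens in (b), or the joining edge is heavy. Then each edge of L₂ at u′ lies in an H₄ or F₄, and a cannot be joined to L₂.

So there is one simple edge uu′, and u lies on no label 5. Since 0.894·√2 > 1, Lemma 1 shows that one of the two values of d is δ₇. By symmetry, let L₂ = [3,7]. Then a is joined to u′, which becomes a branch node. Hence u is light and a is not joined to L₁.

Lemma 1 for L₂+a gives (δ₇+½)δ_M ≤ 1. So L₁ = [3,7] as well, and the inequality is strict. Thus L₁∪L₂+a is independent, and the third block has order ≥ 3. The argument now applies to every pair of blocks. The three light nodes form a triangle, contradicting (E).

### 4.2 The blocks are L, {a,a′} and {b,b′}

Here |L| = n−1. Let v̄ be the projection of v to the Euclidean plane L^⊥. Then

$$N_v:=(\bar v,\bar v)=2+p_L(v),\qquad(\bar u,\bar v)=p_L(u,v)-w_{uv}.$$

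**The four angles between consecutive vectors of ā, b̄, ā′, b̄′ add up to 360°.**

To see this, take a linear relation among L+a+a′+b. Evaluate it at the vertex lying off the facets u, a, b′, where u ∈ L. The coefficients of u and a have opposite signs or both vanish. The same holds for u and a′. So a and a′ have nonzero coefficients of the same sign. Also L+a+b is a basis, since it contains a Lannér diagram and an elliptic set of order n. Hence the line ℝb̄ strictly separates ā from ā′. The symmetric statements prove the claim.

Call a node *attached* if it is joined to L. Each dotted pair has an attached node. For attached a and b, write their angle as 90°−γ_{ab}. For an attached v and an unattached node of the other pair, with weight w between them, write the angle as 90°+β_v. Then

$$\sin\gamma_{ab}=\frac{p_L(a,b)-w_{ab}}{\sqrt{N_aN_b}},\qquad \sin\beta_v=\frac{w}{\sqrt{2N_v}} .$$

Lemma 3 and (E) leave few possibilities.

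- Attached nodes a, b are joined either simply to the same light node, or to one node each, these two nodes being distinct and not spanning an edge of label 5.
- An edge to L can be heavy only at a light node.
- Attached nodes a, b can be adjacent only at the two ends of [4,5] or [5,5], and then simply.
- The edge defining β_v can be heavy (label 4 or 5) only if v is joined simply to a light node. It is absent if v is attached by label 5 or completes an H₄.

For L = {r,s,t}, the (s,s) and (s,t) entries of −G_L⁻¹ are 4−w_{rt}² and 2w_{st}+w_{rs}w_{rt}, divided by −det L. For two nodes at the same light node, sin γ = 1/(2δ_M+1). We obtain the following angles, in degrees.

**Table 3.**

| L | γ | nonzero β |
|---|---|---|
| [5,3,3,3], or a label ≥ 6: M = 7 | 25.63 | 22.13, 32.19, 37.55 |
| the same, M = 8 | 15.14 | 25.45, 37.43, 44.06 |
| the same, M ≥ 9 | < 10.4 | > 26.9 |
| [4,5] | 14.68, 33.45, 34.49 | 18, 21.82, 23.61 |
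| [5,5] | 1.32, 24.45 | 26.23 |
| (3,4,4) | 16.60, 17.02 | 26.57, 27.58 |
| (3,4,5) | 14.34, 14.47 | 27.26, 28.08, 28.64 |
| (3,5,5); (4,4,4); (4,4,5); (4,5,5) | 12.83; 13.09; 11.76; 10.77 | > 28 |
| (4,3,3,3) | 20.70 | 26.44 |
| [3,5,3]; [5,3¹¹]; (5,3,3,3) | 25.87; 20.51; 13.40 | none |

Two triangles remain. Say a node has type u_l if it is joined to the light node with label l, and type t if it is joined to another node.

| L | γ for u₃u₃, u₃t, u₄t, u₅t, tt | β for u₃ | β for u₄ | β for t |
|---|---|---|---|---|
| (3,3,4) | 15.14, 24.79, 31.88, 34.67, 26.25 | 25.45, 37.43, 44.06 | 22.5 | 23.84 |
| (3,3,5) | 7.69, 19.01, **25.64**, 28.55, none | 27.73, 41.15, 48.85 | 25.91 | **25.64** |

The bold entries are exactly equal: both have squared sine √5/(3+4√5).

Every γ is positive, so some node, say b′, is unattached. Let a be attached. According as a′ is unattached or attached, the angle sum reads

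$$\gamma_{ab}=\beta_a+\beta_b+\omega\qquad\text{or}\qquad(\gamma_{ab}-\beta_a)+(\gamma_{a'b}-\beta_{a'})=0,$$

where ω = 90°−180°/m ∈ {0, 30°, 45°, …} and m is the label of a′b′.

In the first equation γ < 35°, while each nonzero term is at least 18°. So γ equals a single term, and only the bold entries do this.

The second equation has no solution in the first part of the table; the closest miss is 2·14.34 against 28.64. For the two triangles, the negative values of γ−β have absolute values

- 0.66, 10.31, 12.64, 19.26, 22.29, 28.92 for (3,3,4);
- 0.28, 6.62, 8.72, 20.04, 22.14, 29.83, 33.46, 41.15 for (3,3,5).

None of these is a positive value of γ−β, where β = 0 is allowed. So both brackets vanish, again by the bold entries. These solutions are **family IV**.

## 5. Five classes

### 5.1 Two adjacent classes have at least two nodes

Let the classes be X, A, B, C, Y in order, with |A|, |B| ≥ 2. Lemma 5 applies to X∪A and B∪C, with Q = A∪B.

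In cases (e)–(g), say with L₁ = X∪A, we have |X| = 1 and |C| = 2. So Lemma 5 also applies to Y∪C and A∪B, and gives |Y| = 1. Both unions have n+2 nodes and are dependent. They are both of type (e) or both of type (f). This is **family III**.

Otherwise X = {x}, C = {c}, and the union is independent, so |Y| ≥ 2. Both x and c have neighbours in Y. By (E) this excludes (d), and also Q = [3,5,3], where x lies on a label ≥ 7. Two cases remain.

- In (c), rule (E) forces m₁ = m₂ = 4. Then p_Q(c) = (4+6√2)/7 ≈ 1.784.
- In (a), we may take Q to be t –5– u–u′ –m– t′ with B = {u′,t′}. The node c is not joined to u′, since this would give an H₄ with a neighbour. So c is joined to t′ with label 4 or 5, and p_Q(c) ∈ {τ, 0.731, 0.957}.

No y ∈ Y is joined to Q. Indeed, the only open node is t′ when m = 4. A neighbour of y in Y+c would then extend an F₄ or close the triangle y,c,t′.

So Lemma 1 for Σ−x gives p_Q(c) = d(Y+c,c). But by (E), c is light in Y+c, and none of the four values is a δ_M.

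### 5.2 The classes are {x}, A, {z}, C, {y}

This is the remaining pattern. Here n = |A|+|C|.

If C = {c}, then |A| is 3 or 4. The conditions say exactly that A+x+z is a twin, y is free for A+z, and c is free for A+x. This is **family I**. The counts are (4+3)(2+1)+4·2 = 29 and 6+3+6 = 15.

Now let |A|, |C| ≥ 2. Both A+x+z and C+y+z are twins, and z has neighbours in A and in C. When |A| = 2, let m_A be its label, w_A its weight, and μ_A = Hf(A+x+z). Use the same notation for C.

**Lemma 6.** *Suppose |A| = 2, z is light in A+z with d = δ_M, and ν(μ_A) ≥ ½. Put p = p_{A+x}(z). Then one of the following holds.*

- (S) *A+x+z is S(M,l) with l ≤ 5, and p = 2/(w_l²−1+r_M).*
- (O1) *z is joined in A only to a₁, and x –4– a₂. Here ν(μ_A) = ½ and p < 0.81.*
- (O2) *z is joined to both nodes of A, and x to just one, with label 4. Here ν(μ_A) = ½ and p > 3.*

*Proof.* Let x_i be the weight of xa_i. If z is joined to both a_i, then x is not joined to z, each x_i ≤ τ, and μ_A = x₁+x₂. So x₁ = x₂ or {x₁,x₂} = {0,√2}.

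If z is joined only to a₁, then m_A ≥ 7. An edge xz would make z a branch node and give μ_A = w_A+x₂ with x₂ ≤ τ, contradicting (N). So μ_A = x₂, which must be 0 or √2.

In (S), the projection of z to the span of A has square q = δ_M+2, and that of x is w_l times this vector. Hence p = 2q/(w_l²q−2), as stated. In (O1), 1/p ≥ w₇²−2. In (O2), p = (3+2w_A)/(w_A²−2). ∎

#### The case |A| ≥ 3

The node z is open in A+z, which excludes (T3).

The set A is not joined to C+y. This is clear for H₄. For A = [5,3], only a₃ could be joined, and it lies on a heavy edge to x or z. A neighbour in C would make a₃ a branch node. If y were joined to it, A+y would be an H₄ with a neighbour in C.

*Let |A| = 3.* By (F), each edge from z to C lies in an H₄ or F₄ with two nodes of A. This forces |C| = 2, since a larger C is connected. It also keeps y away from z and its neighbours. So C+y+z is a path z–c₁ –m– c₂ –l– y with m ≥ 7. Lemma 1 for Σ−x gives

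$$d\cdot\Big(\frac{2w_m^2}{4-w_l^2}-2\Big)=1,\qquad d\in\Big\{\tau,\ 2\tau,\ \frac{3\tau-1}{2}\Big\}.$$

Hence l = 3 and w_m² = 3+3/(2d). None of these three numbers is an algebraic integer (3τ−1 has norm −11). So neither A nor C has three nodes.

*Let |A| = 4.* The twin is (T2). Its branch node makes the edges from z to C simple.

The node x is not joined to C. For |C| = 4 this was shown above. For |C| = 2, such an edge would force m_C ≤ 5. Then z would be joined to both nodes of C, closing a cycle.

So d(C+z,z) = p_{A+x}(z). The right side is 2τ if x–a₄, and 0.059 if x–a₃. The latter is below every entry of Tables 1 and 2, so the twin is H. If |C| = 4, the other twin is H too.

If |C| = 2, then Hf(Σ−x) = τμ_C. Lemmas 2 and 6 show that the other twin is S(10,l). The equation p_{C+y}(z) = d(A+z,z) = 2τ gives l = 3.

#### The case |A| = |C| = 2

The node z cannot have heavy edges on both sides. Let it be light in A+z, with d = δ_M. Then m_A ≥ 4, and z is joined to both nodes of A if m_A ≤ 5.

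*Step 1: A is not joined to C.* An edge a_ic_j would give m_A ≤ 5 and m_C ≤ 3, with z not joined to c_j. Then C+z would be elliptic.

*Step 2: y is not joined to A.* Otherwise m_A ≤ 5, so y and z have a common neighbour in A. They are then not adjacent and have no common neighbour in C. The edge from y to C is simple, so m_C ≥ 7. Thus Hf(Σ−x) = w_C+λw_A with λ ∈ {1,√2,τ}, contradicting Lemma 2 and (N).

Consequently Hf(Σ−x) = w_Aμ_C. So ν(μ_C) ≥ ½, and equality requires m_A = 4.

*Step 3: m_C ≥ 4.* Otherwise z is joined to both nodes of C, and heavily to c₁, say. Then y is also joined to both, and heavily to c₂. The path y,c₁,z,a, with a ∈ A, must be F₄. So μ_C = 1+√2·w_{yc₂}, which has valuation 0.

*Step 4: x is not joined to C.* Suppose x is joined to c₁. Then m_C ≤ 5, the edges from x to A∪C are simple, and x is not joined to c₂ or z. With λ = w_{zc₂}, we have Hf(Σ−y) = λw_A+μ_Aw_C.

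If x and z have different neighbours in A, then μ_A = 1 and m_A ≥ 7. By (N), none of w_C, w_A+w_C, w_C(w_A+1), √2w_A+τ and τw_A+√2 is divisible by 2.

If they have the same neighbours, then μ_A is even and z is not joined to c₁. Lemma 2 forces λ = √2, so m_C = 5. Now x−z, c₁, c₂ have Gram determinant 4(4−τ²)−6+2√2τ > 0. They span a positive definite 3-space orthogonal to A, which is impossible in ℝ^{4,1}.

So ν(μ_A) ≥ ½ as well, and equality requires m_C = 4. Lemma 1 gives

$$d(C+z,z)=p_{A+x}(z),\qquad \delta_M=p_{C+y}(z).$$

*Step 5: z is light in C+z.* Cases (O1) and (O2) would need p = δ₈ = √2, so both twins have type (S). Let ξ ≥ η be their weights w_l, and r, r′ their numbers r_M. The equations become

$$r'(\xi^2+r)=1=r(\eta^2+r').$$

Hence r ≥ r′ > 1/(τ²+1) > r₇, so ξ² = 1/r′−r ≤ 1/r₈−r₈ = 2. Either ξ = η = √2 and r = r′ = r₈, or ξ = η = 1 and r = r′ = r₁₀.

*Step 6: z is not light in C+z.* Let zc₁ carry the largest label at z. The edges from x to neighbours of z are simple. So the first twin is (O1), or it is S(M,3) and

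$$d(C+z,z)=2/r_M\in\{8.098,\ 2+2\sqrt2,\ 3.759,\ 2\tau\}\cup(2,\,2.94).$$

If zc₁ has label 5, then y is joined to neither z nor c₁, and μ_C = τw_{yc₂}. This forces m_A = 4, so d = 2+2√2. That value does not occur with label 5 in Table 2.

So the label is 4. Table 2 excludes (O1) and leaves M = 8, with d(C+z,z) equal to d(4,2;8) or d(4,4;4). We need p_{C+y}(z) = √2.

- For d(4,4;4), y is joined simply to both nodes of C, and p = 4/r₈ is too large.
- For d(4,2;8), we need d(C+y,c₁) = √2. An edge yc₁ would be simple and would give 0.21 or at least 2.17. So there is no such edge, and y –4– c₂.

The diagrams found for |A|, |C| ≥ 2 are **family II**.

## 6. Seven or more classes are impossible

In [T] this step is quoted from [FT]. Blocks have at most five nodes, so k ≤ 5.

### 6.1 The case k ≥ 4

If k = 4 and all classes are singletons, consecutive blocks form twins (T1). In each such twin exactly one block has two heavy edges. This cannot alternate around a cycle of nine blocks.

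Otherwise four consecutive blocks have order 5 and form three twins. If all three were (T2), the two middle blocks would each contain two copies of H₄. Both would be [5,3,3¹¹], which (T2) does not allow.

So one twin is (T3). Its node x has a neighbour v in the block ending at x. The set {v,x,a₁,a₂} is non-elliptic, so it is a block. Thus k = 4, and a₁, a₂ are singleton classes. So are a₃, a₄, yet A consists of only three classes.

### 6.2 The case k = 3 with a class X = X₀ of size ≥ 2

Write x_i for a singleton class X_i. Lemma 5 shows that no two adjacent classes both have size ≥ 2, since it allows no two blocks of order ≥ 4. Consider the blocks

$$L^-=X_{-2}+x_{-1}+X,\quad L=x_{-1}+X+x_1,\quad L^+=X+x_1+X_2,\quad K=x_1+X_2+X_3 .$$

*Step 1: X₂ and X₋₂ are singletons.* Suppose |X₂| = 2. The nodes of X₂ are free for L and those of X are free for K, both of order 4. So a heavy edge of L⁺ is X or X₂; say it is X. It is joined to a connected proper subset of K with a heavy edge. By (E) that subset is x₁+X₂, so X₂ is heavy too.

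Thus L⁺ = [5,3,3,m] with m ≥ 4. By symmetry, let X₂ have label 5. Then d(K,x₁) ≥ 1.927.

By (F), every edge of L⁻ at a node joined to K equals X, and the resulting H₄ or F₄ lies in L⁺. So a single simple edge tx₁ joins L⁻ to K, and t is a leaf of L⁻. Now L⁻ has order 4 or, by the same argument as for L⁺, is [5,3,3,m] with m ≥ 4. At each leaf of these diagrams d ≥ 1/τ. This contradicts Lemma 1.

*Step 2: the shape of L.* Now L forms a twin with each of L^±. Neither twin is (T3), since the set {v,x,a₁,a₂} of §6.1, taken at x = x_{±1}, would contain no block. So L contains two copies of [5,3] or of H₄. It is [3,5,3], [5,3¹¹], [5,3,5] or [5,3,3¹¹], and x_{±1} are leaves with d ≥ 1.927.

*Step 3: X₃ and X₋₃ are singletons.* If |X₃| ≥ 2, then L′ = x₂+X₃+x₄ is also in that list. Any node of L′−x₂ is free for L and has a neighbour in X₃. By Lemma 3 and (F), it is not joined to L. By symmetry, x₁x₂ is the only edge between L and L′. Its label is at most 5, so Lemma 1 gives 1.927² ≤ τ², which is false.

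*Step 4.* Neither x₂ nor x₃ is joined to L⁻. For the first two types of L we have L⁻ = [5,3,m], and such an edge would create an F₄ with a neighbour in K. For the last two types, x₃ is not joined to x₁ and x₁x₂ is simple, so x₂x₃ has label ≥ 7.

Hence d(K,x₁) = p_{L⁻}(x₁). The twins (T1) and (T2) give these values for the right side.

| L | [3,5,3] | [5,3¹¹] | [5,3,5] | [5,3,3¹¹] |
|---|---|---|---|---|
| value | τ, 0.365, 5.939 | 2τ (m = 4), 1.322 | 1.359, 0.809 | 8.781 |

Only 2τ occurs in Table 2. So L = [5,3¹¹], and by symmetry m = 4 on both sides. Then x₁x₂ has label 4, but 2τ does not occur with label 4.

### 6.3 The case of seven singletons

Number the nodes by ℤ/7, so that the blocks are the consecutive triples. Call a pair {i,i+1} a *side*. A side of label ≥ 6 is not joined to i+3, i+4 or i+5. Lemma 2 then gives

> (∗) ν(Hf{i+2,…,i+5}) > ½ and ν(Hf{i+3,…,i+6}) > ½.

*Every heavy edge is a side.* If 03 were heavy, the blocks 560 and 601 would force 56 and 61 to be heavy, contradicting (E).

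If 02 is heavy, then so are 34 and 56, and then 12. If both 34 and 56 have labels ≤ 5, then 2 is joined to 3 and 4, and 0 is joined to 5. An edge from 5 to {3,4} then closes a forbidden cycle. So by symmetry 34 has label ≥ 6. Since 6 is not joined to 1 or 2, we have Hf{6,0,1,2} = w_{12}, contradicting (∗).

Hence at least one of any two adjacent sides is heavy.

*Suppose all sides are heavy.* Then Σ is a 7-cycle. By Lemma 2, any three alternate sides include one of label 4. So at least three sides have label 4, and no two of them are adjacent. They are therefore three alternate sides, and the three sides following them include none, a contradiction.

*Suppose some side is not heavy.* Stepping by two, we may assume that 34 is not heavy and 12 is. Then 23 and 45 are heavy, 24 is absent, and 23 has label ≥ 7.

If 56 is heavy, then 45 also has label ≥ 7, and 3–4 is the only edge between the blocks 123 and 456. At both of its ends d ≥ w₇²−2 > 1, contradicting Lemma 1.

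So 56 is not heavy, and 60 is. If 50 is absent, then Hf{5,6,0,1} = w_{01} ≠ 0, contradicting (∗). If 50 is present, then 45 has label ≤ 5. So 46 is present, and 60 has label ≤ 5. Then Hf{4,5,6,0} = w_{45}w_{60}+1 has valuation 0, again contradicting (∗).

## 7. Existence

In each listed diagram, the sets containing no block are elliptic, by inspection. It suffices to realize the nodes by vectors spanning ℝ^{n,1}, with the stated products and with nonpositive products on the dotted pairs.

Indeed, by [V2, Theorems 2.1 and 3.1], such vectors are the normals of an acute-angled polyhedron whose faces correspond to the elliptic subsets. Each maximal set containing no block gives a vertex in ℍⁿ. Every edge from such a vertex ends at another one of the same kind. The edge graph of the polyhedral cone is connected, so these are all its extreme rays. The polyhedron is therefore compact, with the prescribed combinatorics. It is unique by Mostow rigidity.

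**Family I.** The twin is a basis of ℝ^{n,1}. Put L = A+z and L′ = A+x. The prescribed weights determine y_L, which has nonpositive square. Choose ȳ ⊥ L with (ȳ,x) < 0 so that y = y_L+ȳ has square 2. Define c = c_{L′}+c̄ in the same way. Positivity of −G_L⁻¹ and −G_{L′}⁻¹ gives (y,x) < 0, (c,z) < 0 and

$$(y,c)=(y_L,c)+(\bar y,c_{L'})+(\bar y,\bar c)\le(\bar y,\bar c).$$

The last product is negative, because ȳ and c̄ are the outer normals at the two ends of a segment in the hyperbolic line defined by A^⊥.

**Families II and III.** Call the dotted pair x, y. The other nodes form a basis, and the equalities found in Lemma 5 and §5.2 say that x and y can be added with square 2. Remove from the basis the node b = z, or a node b ∈ B in family III. This leaves an elliptic set V, and x and y are joined to different components of it. Since G_V⁻¹ has nonnegative entries, the components of x and y on the timelike line V^⊥ are nonnegative multiples of that of b. Hence (x,y) ≤ 0.

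**Family IV.** Place ā, b̄, ā′, b̄′ in the plane with the lengths and angles of §4.2, which add up to 360°. The angle between ā and ā′ is 180°. The angle between b̄ and b̄′ is 180°−γ or 180°−2γ, where γ < 26°. So (a,a′) and (b,b′) are negative.

This proves the theorem. ∎
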